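\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title[Holomorphic structures on corank one bundles]{Holomorphic Structures on Corank One Bundles over Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $n$ we realize, by holomorphic bundles of rank $n-1$ over $\CP^n$, all sufficiently large self-dual Chern classes in an explicit open cone. A positive proportion of all self-dual classes is realized by stable bundles. Conversely, for $n\geq 4$, a nonsplit bundle of rank $n-1$ given by a monad of line bundles has self-dual Chern classes, and these determine its topological type among such bundles. Thus monads of line bundles, which produce the exotic bundle with vanishing Chern classes over $\CP^3$, produce no such bundle in any higher dimension.
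\end{abstract}

\maketitle

\section{Introduction}

Counting sheep is one job, and shearing them is another. Homotopy theory has become good at counting the topological vector bundles over a projective space, but how many of the bundles so counted are holomorphic? For rank two bundles over $\CP^3$, all of them are. We take up the corresponding case in higher dimensions, that of rank $n-1$ bundles over $\CP^n$.

Call a holomorphic bundle $E$ over $\CP^n$ \emph{monadic} if $H^i(E(k))=0$ for $2\leq i\leq n-2$ and all $k$. These are the bundles that arise from a three-term complex of sums of line bundles. Over $\CP^3$ every holomorphic bundle is monadic.

Let $n=2m+1$. We say that a topological bundle $V$ of rank $n-1$ has \emph{self-dual Chern classes} if $c(V)=c(V^*\otimes\cO(\eps))$ for some integer $\eps$. This is automatic when $n=3$. The Chern roots of $V$ then have the form $\eps/2\pm y_1,\dots,\eps/2\pm y_m$ with $y_j\in\C$, and we set
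$$s(V)=(s_1,\dots,s_m)\in\R^m,\qquad s_k=y_1^{2k}+\dots+y_m^{2k}.$$
A real number $T>0$ acts on $\R^m$ by $T\cdot(s_k)=(T^{2k}s_k)$. Let $\cC_m\subset\R^m$ be the set of vectors
\begin{equation}\label{cone}
\Big(\,p_1^{2k}+\dots+p_{m+N}^{2k}-Na^{2k}\,\Big)_{k=1,\dots,m},
\end{equation}
where $N\geq0$ is an integer and the real numbers $0<p_j<a$ take at least $m$ distinct values. Let $\cC_m^{st}$ be the subset obtained by requiring $p_j<a/2$ for at least $n^3$ indices $j$. Both sets are nonempty open cones for this action.

\begin{theorem}[Existence]\label{existence}
Let $n=2m+1\geq3$ and let $\Omega\subset\cC_m$ be compact. There is a $T_0$ with the following property. If a topological bundle $V$ of rank $n-1$ over $\CP^n$ has self-dual Chern classes, and $s(V)\in T\cdot\Omega$ for some $T\geq T_0$, then there is a monadic holomorphic bundle $E$ of rank $n-1$ with $c(E)=c(V)$. If $\Omega\subset\cC_m^{st}$, then $E$ can be chosen slope stable.
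\end{theorem}

The cone is large. Taking $N=0$ shows that it contains $s(V)$ whenever the Chern roots of $V$ are real and simple. For $n=3$ it is the whole line. For $n=5$ and $c_1=0$ it contains the region $c_4>\frac12\max(c_2,0)^2$.

\begin{theorem}[Obstruction]\label{obstruction}
Let $n\geq4$.
\begin{enumerate}
\item If $n$ is odd, a monadic bundle of rank $n-1$ over $\CP^n$ is either a sum of line bundles or has self-dual Chern classes.
\item Two monadic bundles over $\CP^n$ with the same rank and the same Chern classes are topologically isomorphic.
\end{enumerate}
\end{theorem}

Together the theorems give the following counts of topological isomorphism classes of rank $n-1$ bundles with given Chern classes, for odd $n\geq5$.

\begin{center}
\begin{tabular}{l|c|c}
\hline
Chern classes & all bundles & with a monadic structure\\
\hline
as in Theorem \ref{existence}, $c_1$ odd & $1$ & $1$\\
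as in Theorem \ref{existence}, $c_1$ even & $2$ & $1$\\
neither self-dual nor those of a split bundle & $1$ or $2$ & $0$\\
all zero & $2$ & $1$\\
\hline
\end{tabular}
\end{center}

We record two consequences. As in \cite{Hu}, write $\Vect_r^0(\CP^n)$ for the set of topological rank $r$ bundles with vanishing Chern classes.

\begin{corollary}\label{density}
Fix an odd $n\geq3$ and an integer $\eps$. Consider the total Chern classes of topological rank $n-1$ bundles over $\CP^n$ that are self-dual with twist $\eps$ and satisfy $|s_k|\leq T^{2k}$ for all $k$. As $T\to\infty$, the proportion of them that belong to stable holomorphic bundles of rank $n-1$ stays bounded away from zero.
\end{corollary}

\begin{corollary}\label{vanishing}
For $n\geq4$ and any $r$, no nontrivial element of $\Vect_r^0(\CP^n)$ has a monadic holomorphic structure.
\end{corollary}

Each theorem has a geometric step and an arithmetic one. For Theorem \ref{existence}, we realize the vectors \eqref{cone} by explicit monads when the parameters are integers or half-integers. We then show that the error made in rounding real parameters can be removed exactly by enlarging $N$. For Theorem \ref{obstruction}, the middle exterior power of a monad is just short enough to be recovered from the bundle it defines. This forces self-duality, and it computes a mod $2$ index which separates topological bundles with equal Chern classes. The index depends only on the Chern classes as soon as $2^{2m-2}$ is even, that is, as soon as $n>3$.

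Hu \cite{Hu} asked whether the elements of $\Vect_r^0(\CP^n)$ have holomorphic representatives. We do not settle this question in full. The origin lies outside $\cC_m$ for $m\geq2$, and Corollary \ref{vanishing} excludes only monadic structures. Section \ref{limits} shows that this restriction is a real one.

\subsection{Review of Previous Work}

Bundles of rank at least $n$ over $\CP^n$ are determined topologically by their Chern classes. Below that range, Hu \cite{Hu} computed $\Vect_r^0(\CP^n)$ for $r=n-1$ and $r=n-2$. Further enumerations appear in \cite{CHO,HuOpie}. In rank $n-1$ the answer is known for all Chern classes.

\begin{theorem}[Opie \cite{Opie}]\label{opie}
A $K$-theory class of rank $n-1$ over $\CP^n$ is represented by a bundle if and only if its class $c_n$ vanishes. There are two representatives if $n$ is odd and $c_1$ is even, and one otherwise. Two distinct representatives differ by regluing a disc in the top cell along the nonzero element of $\pi_{2n-1}SU(n-1)\cong\Z/2$.
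\end{theorem}

The holomorphic side is much less developed. The model result rests on a construction of Horrocks \cite{Horrocks68}.

\begin{theorem}[Atiyah--Rees \cite{AR}]
Every topological rank two bundle over $\CP^3$ has a holomorphic structure.
\end{theorem}

Asok, Bachmann and Hopkins \cite{ABH} show that every topological bundle becomes algebraic on the Jouanolou device of $\CP^n$, which leaves open its descent to $\CP^n$. On $\CP^n$ itself, monadic bundles exist only in high rank.

\begin{theorem}[Mohan Kumar--Peterson--Rao \cite{KPR}]\label{kpr}
A monadic bundle over $\CP^n$ is a sum of line bundles if its rank is less than $n-1$, or if its rank is $n-1$ and $n$ is even.
\end{theorem}

So odd $n$ and rank $n-1$ is the only case below the stable range in which monads have anything to offer. The known examples there include the generalized null correlation bundles \cite{Ein,MNP} and the instanton bundles, among them Ottaviani's 't~Hooft bundles \cite{Ottaviani,CHMS}. Each of these families depends on a bounded number of discrete parameters. We know of no earlier result, for $n>3$, that realizes a positive proportion of the self-dual Chern classes.

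Several of our tools are borrowed. Our monads are Ottaviani's, with the linear forms replaced by forms of varying degrees; for $n=3$ they recover Horrocks's construction from disjoint complete intersection curves. Applying exterior powers to a monad is the method of \cite{KPR}. Our mod $2$ invariant is modelled on the $\alpha$-invariant of \cite{AR}. The use of finite differences in the Appendix follows the easier Waring problem \cite{Wright}.

\subsection{Plan of the Paper}

Section 2 contains the construction, the study of the middle exterior power, and the mod $2$ invariant. Section 3 works out the cases of $\CP^3$ and $\CP^5$. Section 4 proves the main theorems and their corollaries. The Appendix proves the rounding lemma and the stability of our bundles.

\section{Monads and a Mod 2 Invariant}

From now on $n=2m+1$ unless otherwise stated. Tensoring by a line bundle does not change $s(V)$, so we may take $\eps\in\{0,1\}$. For $p\in\eps/2+\Z$ put
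$$H(p)=\cO(\eps/2+p)\oplus\cO(\eps/2-p).$$
This bundle carries a symplectic form with values in $\cO(\eps)$. The following theorem supplies all the bundles we need.

\begin{theorem}\label{construction}
Let $N\geq0$, and let $a,p_1,\dots,p_{m+N}\in\eps/2+\Z$ satisfy $0\leq p_j<a$. There is a monadic bundle $E$ of rank $2m$ over $\CP^n$, with an $\cO(\eps)$-valued symplectic form, whose $K$-theory class is
$$H(p_1)+\dots+H(p_{m+N})-N\,H(a).$$
If $p_j\leq a/2$ for at least $n^3$ indices $j$, then $E$ can be chosen slope stable.
\end{theorem}

\subsection{Fundamentals of Monads}

By a \emph{monad} we mean a complex $P=(A\to B\to C)$ of sums of line bundles, placed in degrees $-1,0,1$, whose first map is injective on fibers and whose second map is surjective. Its cohomology is a monadic bundle. By a theorem of Horrocks \cite{Horrocks64,BH}, every monadic bundle arises in this way.

We identify complexes of sums of line bundles with complexes of graded free modules over $S=\C[x_0,\dots,x_n]$. Such a complex is \emph{minimal} if its differentials have no nonzero constant entries. A bounded complex is the direct sum of a minimal one and an acyclic one, so monads can be taken minimal. Two bounded minimal complexes that are isomorphic in the derived category of graded modules are isomorphic.

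Write $t$ for the class of $\cO(1)$, so that $K(\CP^n)=\Z[t^{\pm1}]/(t-1)^{n+1}$. A class in this ring is determined by its rank and Chern classes. A monad has a finer invariant, the Laurent polynomial
$$u(P)=[B]-[A]-[C]\in\Z[t^{\pm1}].$$
We give $\Z[t^{\pm1}]$ the $\lambda$-ring structure in which $t$ is a line element, and we write $u^*(t)=u(t^{-1})$.

\subsection{Proof of Theorem \ref{construction}}\label{build}

Choose general forms $f_j$ and $g_j$ of degrees $a+p_j$ and $a-p_j$. They define maps
$$\sigma_j=(f_j,g_j)\colon\cO(\eps/2-a)\longrightarrow H(p_j),$$
vanishing on subvarieties $Y_j$ of codimension two. Since $2(m+1)>n$, no point lies on more than $m$ of the $Y_j$.

Choose an $N$-dimensional subspace $L\subset\C^{m+N}$ that meets every $m$-dimensional coordinate subspace only in $0$. Consider the composite
$$A=L\otimes\cO(\eps/2-a)\ \subset\ \cO(\eps/2-a)^{m+N}\xrightarrow{\ \oplus\sigma_j\ }B=\bigoplus_jH(p_j).$$
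At any point the kernel of $\oplus\sigma_j$ is a coordinate subspace of dimension at most $m$, so $A\to B$ is injective on fibers. The image of $\oplus\sigma_j$ is isotropic, because the $H(p_j)$ are mutually orthogonal and each $\sigma_j$ has rank at most one.

Hence $A\to B\to A^*(\eps)$ is a monad, where the second map is the adjoint of the first. Its cohomology $E=A^\perp/A$ is a symplectic bundle of rank $2m$ with the stated class. Stability is proved in Section \ref{stability}. \qed

\subsection{The Middle Exterior Power}

For a monad $P$ with cohomology $E$, let $\Lambda^mP$ be the summand of $P^{\otimes m}$ on which the symmetric group acts by the sign character, with the Koszul sign rule in force. It is a complex in degrees $-m,\dots,m$, with
$$(\Lambda^mP)^d=\bigoplus_{\substack{i+j+k=m\\ k-i=d}}\mathrm{Sym}^iA\otimes\Lambda^jB\otimes\mathrm{Sym}^kC.$$
As a complex of sheaves it is quasi-isomorphic to $\Lambda^mE$. Its class in $\Z[t^{\pm1}]$ is $\lambda^m(u(P))$, and it is minimal if $P$ is. We write $H^i_*(F)=\bigoplus_kH^i(F(k))$.

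\begin{proposition}\label{middle}
Let $P$ be a minimal monad whose cohomology $E$ has rank $2m$ and first Chern class $c_1$.
\begin{enumerate}
\item The cohomology modules of $\Lambda^mP$ satisfy $H^i(\Lambda^mP)\cong H^i_*(\Lambda^mE)$ for $i\leq m$.
\item There is an isomorphism of complexes $\Lambda^mP\cong\Lambda^m(P^*)\otimes\cO(c_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Q=\Lambda^mP$. Line bundles have cohomology only in degrees $0$ and $n$, so there is an exact triangle of complexes of graded modules
$$Q\longrightarrow R\Gamma_*(\Lambda^mE)\longrightarrow Q\otimes_SH^n_*(\cO)[-n].$$
The last term lies in degrees at least $n-m=m+1$, while $Q$ lies in degrees at most $m$. Therefore $Q\simeq\tau_{\leq m}R\Gamma_*(\Lambda^mE)$, which gives (1).

The same reasoning applies to the monad $P^*$ of $E^*$. Since $E$ has rank $2m$, we have $\Lambda^mE\cong\Lambda^m(E^*)\otimes\cO(c_1)$. The two complexes in (2) are thus isomorphic in the derived category, and both are minimal.
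\end{proof}

\subsection{A Mod 2 Invariant}

Let $V$ be a topological bundle of rank $2m$ over $\CP^n$ with $c_1$ even, and put
$$W(V)=\Lambda^mV\otimes\cO(-c_1/2).$$
The wedge product is a nondegenerate bilinear form on $W(V)$. It depends on a trivialization of $\det V\otimes\cO(-c_1)$, but this is unique up to homotopy. The form is symmetric for even $m$ and alternating for odd $m$. Accordingly $W(V)$ has a class in $KF(\CP^n)$, where $KF=KO$ for even $m$ and $KF=KSp$ for odd $m$.

In both cases $\widetilde{KF}(S^{2n-1})$ and $\widetilde{KF}(S^{2n})$ have order two, and the Hopf map induces an isomorphism between them. The manifold $\CP^n$ is spin, and $\cO(-m-1)$ is the square root of its canonical bundle. We use the following form of the mod $2$ index theorem.

\begin{theorem}[Atiyah--Singer \cite{AS}; see \cite{Atiyah,AR} for the holomorphic formula]\label{index}
The spin structure defines a homomorphism $\ind\colon KF(\CP^n)\to\Z/2$, which is nonzero on the generator of $\widetilde{KF}(S^{2n})$ pulled back from the top cell. If $W$ is holomorphic, with a holomorphic nondegenerate form of the appropriate symmetry, then
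$$\ind(W)=\sum_{i\ \mathrm{even}}h^i\big(W(-m-1)\big)\bmod2.$$
\end{theorem}

Define $\alpha(V)=\ind(W(V))$. For $m=1$ this is the invariant of Atiyah and Rees.

\begin{proposition}\label{detect}
Two topological bundles of rank $2m$ over $\CP^n$, with equal Chern classes and $c_1$ even, are isomorphic if and only if they have the same invariant $\alpha$.
\end{proposition}

\begin{proof}
Regluing a disc along $g\colon S^{2n-1}\to SU(2m)$ changes the class of $W(V)$ by the pullback of the element of $\widetilde{KF}(S^{2n})$ with clutching function $\Lambda^mg$. By Theorems \ref{opie} and \ref{index}, it suffices to find one $SU(2m)$-bundle over $S^{2n}$ whose $m$-th exterior power is nonzero in $\widetilde{KF}$. By pulling back along the Hopf map, it suffices to find one over $S^{2n-1}$.

We first describe a test. Let $W$ be a bundle with a nondegenerate form over $S^{2n-1}$. After adding a trivial bundle with a constant form, we can trivialize $W$ as a complex bundle. The Gram matrix of the form then defines an element of $\pi_{2n-1}U=\Z$. A change of trivialization by $g$ adds $[g]+[g^{\mathsf T}]$, which is even because transposition acts on $\Z$ by $\pm1$. So if the Gram matrix has odd class, then $W$ is nonzero in $\widetilde{KF}$.

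Now let $\mathcal T$ be the bundle over $S^{2n-1}\subset\C^n$ with fiber $\C^n/\C x$ at $x$. Wedging with $x$ trivializes its determinant. Write $\Lambda^j=\Lambda^j\C^n$. The first half of the Koszul complex $(\Lambda^\bullet,x\wedge-)$ is a resolution by trivial bundles
$$0\to\Lambda^0\to\dots\to\Lambda^m\to\Lambda^m\mathcal T\to0,$$
and so it gives a stable trivialization of $\Lambda^m\mathcal T$. Under $\Lambda^{n-j}\cong(\Lambda^j)^*$, the second half is dual to the first, up to signs. The middle map $\Lambda^m\to\Lambda^{m+1}$ is the pullback of the form on $\Lambda^m\mathcal T$.

The class of the Gram matrix is therefore, up to sign, the class of the isomorphism $\Lambda^{\mathrm{even}}\to\Lambda^{\mathrm{odd}}$ determined by the whole exact complex. This is the Bott generator of $\pi_{2n-1}U$ \cite{ABS}, so it is odd.
\end{proof}

For monadic bundles, $\alpha$ can be read off from $u(P)$. Let $\ell\colon\Z[t^{\pm1}]\to\Z$ be the additive map with
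$$\ell(t^k)=h^0\big(\cO(k-m-1)\big).$$
For a Laurent polynomial $u$ with even first Chern class $c_1=u'(1)$, put $w(u)=t^{-c_1/2}\lambda^m(u)$.

\begin{proposition}\label{formula}
Let $E$ be the cohomology of a monad $P$, of rank $2m$ and with $c_1$ even, and let $u=u(P)$. Then $w(u)^*=w(u)$ and $\alpha(E)=\ell(w(u))\bmod2$.
\end{proposition}

\begin{proof}
We may assume $P$ minimal. The symmetry follows from Proposition \ref{middle}(2).

Let $h^i=h^i(W(E)(-m-1))$. Serre duality gives $h^i=h^{n-i}$. Each pair $\{i,n-i\}$ contains one even number and one number at most $m$, so
$$\alpha(E)=\sum_{i\leq m}(-1)^ih^i\bmod2.$$
By Proposition \ref{middle}(1), this sum is the Euler characteristic of the graded piece of $\Lambda^mP$ in degree $-c_1/2-m-1$. That Euler characteristic is $\ell(w(u))$.
\end{proof}

\section{First Cases: Bundles over $\CP^3$ and $\CP^5$}

\subsection{Rank Two Bundles over $\CP^3$}

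The expression $p_1^2+p_2^2-a^2$ takes every real value, so $\cC_1=\R$. With $\Omega=[-1,1]$, every $s(V)$ lies in $T\cdot\Omega$ for large $T$. Theorem \ref{existence} thus recovers the fact that the Chern classes of any topological rank two bundle over $\CP^3$ are those of a holomorphic one.

The construction also reaches the nontrivial element of $\Vect_2^0(\CP^3)$. Take $\eps=0$, $N=4$, $a=25$ and $(p_j)=(24,24,24,24,14)$. Then
$$s_1=4\cdot24^2+14^2-4\cdot25^2=0,$$
so the Chern classes of $E$ vanish. Here $w(u)=u$, and Proposition \ref{formula} gives
$$\alpha(E)=4\binom{25}{3}+\binom{15}{3}-4\binom{26}{3}=1\bmod2.$$
In particular the hypothesis $n\geq4$ is needed in Theorem \ref{obstruction}(2).

\subsection{Rank Four Bundles over $\CP^5$}

When $c_1=0$ we have $s_1=-c_2$ and $s_2=c_2^2-2c_4$. The following proposition therefore gives the region quoted in the introduction.

\begin{proposition}
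The cone $\cC_2$ contains every $(s_1,s_2)$ with $s_2<\max(s_1,0)^2$.
\end{proposition}

\begin{proof}
Put $M=a^2$ and $z_j=M-p_j^2$. We need $M>0$ and a nonconstant tuple of numbers $z_j\in(0,M)$, of any length, with
$$\sum z_j=2M-s_1,\qquad\sum z_j^2=2M^2-2Ms_1+s_2.$$
Suppose $2M-s_1=kM+\rho>0$, with $k$ an integer and $0\leq\rho<M$. The tuples of a given large length with this sum form a convex set. On this set $\sum z_j^2$ is small at the constant tuple, and it approaches $kM^2+\rho^2$ at the boundary. So nonconstant tuples attain every value in $(0,kM^2+\rho^2)$.

If $s_1>0$, take $M$ large. Then $k=1$ and $\rho=M-s_1$, and the required inequality is $s_2<s_1^2$.

If $s_1\leq0$, then $s_2<0$ and $k\geq2$. Take $M$ slightly larger than the positive root of $2M^2-2Ms_1+s_2$.
\end{proof}

\section{Proof of Main Theorems}

\subsection{The Existence Theorem}

Let $\Gamma\subset K(\CP^n)$ be the group of classes $\xi$ of even rank with $\xi=t^\eps\xi^*$. For $\xi\in\Gamma$, define $s_0(\xi),\dots,s_m(\xi)$ by
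$$e^{-\eps h/2}\ch(\xi)=2\sum_{k=0}^ms_k(\xi)\frac{h^{2k}}{(2k)!},$$
where $h$ is the hyperplane class. These functions are additive and together determine $\xi$. They satisfy $s_k(H(p))=p^{2k}$, and they extend the definition of $s(V)$, with $s_0(V)=m$.

\begin{lemma}\label{lattice}
The classes $H(p)$ with $0\leq p\leq m+\frac12$ form a basis of $\Gamma$.
\end{lemma}

\begin{proof}
The powers $t^{-m},\dots,t^{m+1}$ form a basis of $K(\CP^n)$. For $\eps=1$ the involution $\xi\mapsto t\xi^*$ permutes them freely, and the claim follows.

For $\eps=0$ the involution preserves the span of $t^{-m},\dots,t^m$. The relation $t^{-m-1}(t-1)^{2m+2}=0$ shows that it acts by $-1$ on the quotient. So an invariant class is a symmetric combination of $t^{-m},\dots,t^m$. Its constant term is even if its rank is.
\end{proof}

The next lemma expresses any rounding error in terms of classes $H(a-b)$ with $b$ much smaller than $a$. It is proved in Section \ref{roundingproof}.

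\begin{lemma}\label{rounding}
For every $\kappa>0$ there is an integer $\kappa'$, depending only on $\kappa$ and $m$, with the following property. Let $a\in\eps/2+\Z$ be large, and put $q=\lfloor a^{1/(2n)}\rfloor$. There is a set $\cB$ of at most $\kappa'$ integers in $[1,na/q^2]$ such that every $e\in\Gamma$ with
$$s_0(e)=0\quad\text{and}\quad|s_k(e)|\leq\kappa a^{2k-1}\quad(1\leq k\leq m)$$
can be written as $\sum_{b\in\cB}n_b\big(H(a-b)-H(a)\big)$, with integers $|n_b|\leq\kappa'q$.
\end{lemma}

The coefficients $n_b$ may be negative, whereas Theorem \ref{construction} only lets us add the classes $H(a-b)-H(a)$. We therefore set aside a supply of them before rounding. This is possible because $\cB$ does not depend on $e$.

\begin{proof}[Proof of Theorem \ref{existence}]
By compactness it suffices to treat a neighborhood of a single point of $\cC_m$. After rescaling, this point is $\Phi(\pi^0)$, where
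$$\Phi\colon(0,1)^{m+N}\to\R^m,\qquad\Phi(\pi)_k=\sum_j\pi_j^{2k}-N,$$
and $\pi^0$ has at least $m$ distinct coordinates. The Jacobian matrix $(2k\pi_j^{2k-1})$ has rank $m$ at $\pi^0$, by the Vandermonde determinant. This also shows that the cones are open.

Choose a compact neighborhood $Z\subset(0,1)^{m+N}$ of $\pi^0$, and a compact neighborhood $\Omega$ of $\Phi(\pi^0)$ contained in the interior of $\Phi(Z)$. Suppose $s(V)\in T\cdot\Omega$ with $T$ large, and choose $a\in\eps/2+\Z$ with $|a-T|\leq1$. Apply Lemma \ref{rounding} with $\kappa=2m(m+N)$, and put
$$R=\kappa'q\sum_{b\in\cB}\big(H(a-b)-H(a)\big).$$
Since $b\leq na/q^2$, we have $s_k(R)=O(a^{2k}/q)$, and $q\to\infty$ with $T$. So for $T$ large there is $\pi\in Z$ with
$$s(V)-s(R)=a\cdot\Phi(\pi).$$

Choose $p_j\in\eps/2+\Z$ with $|p_j-a\pi_j|\leq1$. For large $a$ we have $0<p_j<a$. The class
$$e=[V]-R-\Big(\sum_jH(p_j)-N\,H(a)\Big)$$
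lies in $\Gamma$, has $s_0(e)=0$, and satisfies $|s_k(e)|\leq2k(m+N)a^{2k-1}$. Lemma \ref{rounding} gives
$$[V]=\sum_jH(p_j)-N\,H(a)+\sum_{b\in\cB}(\kappa'q+n_b)\big(H(a-b)-H(a)\big).$$
All the coefficients $\kappa'q+n_b$ are nonnegative, and $0\leq a-b<a$. So $[V]$ has the form in Theorem \ref{construction}, with $N$ replaced by $N+\sum_b(\kappa'q+n_b)$. That theorem provides $E$.

For a point of $\cC_m^{st}$, we can take $Z$ so small that $n^3$ of the coordinates stay below $1/2$ on $Z$. For large $a$ the corresponding $p_j$ are at most $a/2$, and $E$ can be chosen stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
For a class of rank $n-1$, the Chern class $c_n$ is unchanged by tensoring with a line bundle. It changes sign under duality, since $n$ is odd. So $c_n$ vanishes on every $\xi\in\Gamma$ of rank $n-1$, and by Theorem \ref{opie} each such $\xi$ is represented by a topological bundle.

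By Lemma \ref{lattice}, the vectors $s(V)$ therefore form a translate of a full lattice in $\R^m$. Choose a closed box $\Omega\subset\cC_m^{st}\cap[-1,1]^m$ with nonempty interior. As $T\to\infty$, the proportion of the lattice points of $T\cdot[-1,1]^m$ that lie in $T\cdot\Omega$ tends to $2^{-m}\mathrm{vol}(\Omega)>0$. Now apply Theorem \ref{existence}.
\end{proof}

\subsection{The Obstruction Theorem}

\subsubsection{Self-duality}

We prove a statement stronger than Theorem \ref{obstruction}(1).

\begin{proposition}\label{selfdual}
Let $A\to B\to C$ be a minimal monad whose cohomology $E$ has rank $2m$ and is not a sum of line bundles. There is an integer $\eps$ with $C\cong A^*(\eps)$ and $B\cong B^*(\eps)$.
\end{proposition}

\begin{proof}
Comparing the terms of degrees $m$ and $m-1$ in Proposition \ref{middle}(2) gives
\begin{align}
\mathrm{Sym}^mC&\cong\mathrm{Sym}^m(A^*)(c_1),\label{top}\\
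B\otimes\mathrm{Sym}^{m-1}C&\cong B^*\otimes\mathrm{Sym}^{m-1}(A^*)(c_1).\label{next}
\end{align}
Since $E$ is not split, $A$ and $C$ are not both zero. By \eqref{top}, neither is zero. Comparing the largest degrees in \eqref{top} shows that $c_1=m\eps$ for an integer $\eps$. Then $C$ and $C'=A^*(\eps)$ have isomorphic $m$-th symmetric powers.

It follows that $C$ and $C'$ have the same largest degree $d$, with the same multiplicity $\mu>0$. Suppose that they are not isomorphic, and let $d'<d$ be the largest degree in which their multiplicities differ, say by $\nu\neq0$. The multiplicities of the degree $(m-1)d+d'$ in the two symmetric powers then differ by $\nu\binom{\mu+m-2}{m-1}\neq0$. This is a contradiction, so $C\cong A^*(\eps)$.

Now \eqref{next} reads
$$[B]\,[\mathrm{Sym}^{m-1}C]=[B^*(\eps)]\,[\mathrm{Sym}^{m-1}C]$$
in the domain $\Z[t^{\pm1}]$. Hence $B\cong B^*(\eps)$.
\end{proof}

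Thus $E$ and $E^*(\eps)$ have the same $K$-theory class, which proves Theorem \ref{obstruction}(1).

\subsubsection{A parity calculation}

The Laurent polynomial $u(P)$ is not determined by the Chern classes of $E$. We show that this ambiguity does not affect the formula of Proposition \ref{formula}.

\begin{lemma}\label{parity}
Let $m\geq2$. Let $u_1,u_2\in\Z[t^{\pm1}]$ have rank $2m$, even first Chern class, and the same image in $K(\CP^n)$. If $w(u_i)^*=w(u_i)$ for $i=1,2$, then $\ell(w(u_1))\equiv\ell(w(u_2))\pmod2$.
\end{lemma}

\begin{proof}
Put
$$\delta=(t-2+t^{-1})^{m+1}=t^{m+1}(1-t^{-1})^{n+1}.$$
This element generates the kernel of the map of $\lambda$-rings $\Z[t^{\pm1}]\to K(\CP^n)$. So we can write
$$u_1-u_2=\delta g,\qquad w(u_1)-w(u_2)=\delta G,$$
and $G^*=G$ because $\delta^*=\delta$.

The Koszul resolution of $\C$ over $S$ shows that $\ell(\delta t^j)$ is $1$ for $j=0$ and $0$ otherwise. So $\ell(\delta G)$ is the constant term of $G$. Since $G$ is symmetric, its constant term is congruent to $G(1)$ modulo $2$.

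To compute $G(1)$, work in the torsion-free ring $\Z[t^{\pm1}]/(t-1)^{n+2}$. There $\delta^2=0$ and $\psi^k(\delta g)=k^{n+1}g(1)\delta$. Newton's identities give
$$\lambda^k(\delta g)=(-1)^{k-1}k^ng(1)\,\delta\qquad(k\geq1).$$
Expanding $\lambda^m(u_2+\delta g)$, and using that $\lambda^j(u_2)$ has rank $\binom{2m}{j}$, we find
$$G(1)=g(1)\sum_{k=1}^m(-1)^{k-1}k^n\binom{2m}{m-k}\equiv g(1)\sum_{\substack{1\leq k\leq m\\ k\ \mathrm{odd}}}\binom{2m}{m-k}\pmod2.$$
By symmetry, the last sum is half the sum of all $\binom{2m}{j}$ with $j\not\equiv m\pmod2$. It therefore equals $2^{2m-2}$, which is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}(2)]
Here $n\geq4$ may have either parity. Let $r$ be the common rank.

If $r\geq n$, the bundles are in the stable range, where Chern classes determine the topological type. If $r<n-1$, or if $r=n-1$ and $n$ is even, both bundles split by Theorem \ref{kpr}. The degrees of their summands are then determined by the Chern polynomial.

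There remains the case $n=2m+1$ and $r=2m$, with $m\geq2$. If $c_1$ is odd, Theorem \ref{opie} applies directly. If $c_1$ is even, Proposition \ref{formula} and Lemma \ref{parity} show that the two bundles have the same invariant $\alpha$. They are isomorphic by Proposition \ref{detect}.
\end{proof}

Corollary \ref{vanishing} follows by comparing with the trivial bundle, which is monadic. The table in the introduction follows from Theorems \ref{existence}, \ref{obstruction} and \ref{opie}.

\subsection{The Limits of the Method}\label{limits}

For $m\geq2$ the origin does not lie in $\cC_m$. Indeed, if $\sum p_j^2=Na^2$ with $0<p_j<a$, then $\sum p_j^4<Na^4$.

The obstruction of Theorem \ref{obstruction} is not an obstruction to being holomorphic. Horrocks \cite{Horrocks78} constructs a rank three bundle $F$ over $\CP^5$ as the cohomology of a complex
$$\cO(-1)\longrightarrow\Lambda^2\mathcal N/\cO\longrightarrow\cO(1),$$
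where $\mathcal N$ is the null correlation bundle, of class $6-t-t^{-1}$. The class of $F\oplus\cO$ is therefore represented by
$$u=16-7(t+t^{-1})+(t^2+t^{-2}).$$

We have $W(F\oplus\cO)=F^*\oplus F$, so Serre duality gives $\alpha(F\oplus\cO)=\chi(F(-3))\bmod2$. This Euler characteristic is zero, because $u$ is symmetric and $\chi(\cO(k-3))$ is an odd function of $k$.

On the other hand, the only term of $\lambda^2(u)$ of degree at least $3$ is $-7t^3$, so $\ell(w(u))$ is odd. By Proposition \ref{formula} and Lemma \ref{parity}, any monadic rank four bundle with these Chern classes would have $\alpha=1$. Thus the topological bundle underlying $F\oplus\cO$ is holomorphic but has no monadic structure.

A holomorphic representative for a nontrivial element of $\Vect_{n-1}^0(\CP^n)$ with $n\geq5$ would likewise need nonzero cohomology in some degree between $2$ and $n-2$. We do not know whether one exists.

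\appendix

\section{Rounding and Stability}

\subsection{Proof of Lemma \ref{rounding}}\label{roundingproof}

All implied constants depend only on $\kappa$ and $m$. Put $x=1-t^{-1}$, so that $x,\dots,x^n$ is a basis of the group $J$ of classes of rank zero. Call $\eta=\sum_jd_jx^j\in J$ \emph{small} if $d_j=O(a^{j-1})$ for every $j$.

\underline{Step 1}. We write $e=\eta+t^\eps\eta^*$ with $\eta$ small.

By Lemma \ref{lattice}, the map $\eta\mapsto\eta+t^\eps\eta^*$ sends $J$ onto $\Gamma\cap J$. Let $\gamma_k$ be the image of $x^{2k}$, for $1\leq k\leq m$. Then $s_i(\gamma_k)=0$ for $i<k$, and $s_k(\gamma_k)=(2k)!$. So the $\gamma_k$ span a subgroup of finite index in $\Gamma\cap J$.

Write $e=e_0+\sum_kd_{2k}\gamma_k$, with $e_0$ in a fixed finite set of coset representatives. Solving the triangular system for the $d_{2k}$ gives $d_{2k}=O(a^{2k-1})$. Take $\eta$ to be $\sum_kd_{2k}x^{2k}$ plus a fixed preimage of $e_0$.

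\underline{Step 2}. The class
$$\eta'=t^{-a-\eps/2}\eta=(1-x)^{a+\eps/2}\eta$$
is also small, since the coefficient of $x^i$ in $(1-x)^{a+\eps/2}$ is $O(a^i)$.

\underline{Step 3}. We expand $\eta'$ in finite differences, removing the coefficients of $x,x^2,\dots,x^n$ in turn.

Suppose that what remains is small and has lowest term $dx^j$. Since $d=O(a^{j-1})$ and $q^{2n}$ is comparable to $a$, we can write
$$|d|=\sum_{i=0}^{2n(j-1)}r_iq^i,$$
with integers $r_i\geq0$ that are $O(q)$. Since $j\leq n$, we have $2n(j-1)\leq j(2n-2)$. So each $i$ in this range is a sum $i_1+\dots+i_j$ with $0\leq i_l\leq2n-2$. Put
$$\Delta_i=\prod_{l=1}^j\big(1-t^{-q^{i_l}}\big).$$

The lowest term of $\Delta_i$ is $q^ix^j$. Its coefficient of $x^{j'}$ is $O(q^ia^{j'-j})$, because each $q^{i_l}$ is at most $a$. Since $r_iq^i\leq|d|$, the class $r_i\Delta_i$ is small. Subtracting $\pm\sum_ir_i\Delta_i$ therefore removes the term $dx^j$ and leaves a small class.

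After $n$ steps, $\eta'$ is a combination of boundedly many products $\Delta_i$, with coefficients $O(q)$. Let $\cB$ be the set of nonempty sums of at most $n$ of the numbers $1,q,\dots,q^{2n-2}$, with repetition allowed. This set has bounded size and lies in $[1,na/q^2]$. Multiplying out the products gives
$$\eta'=\sum_{b\in\cB}n_b(t^{-b}-1),\qquad n_b=O(q).$$
Hence $\eta=t^{\eps/2}\sum_bn_b(t^{a-b}-t^a)$, and so
$$e=\eta+t^\eps\eta^*=\sum_bn_b\big(H(a-b)-H(a)\big).\qquad\qed$$

\subsection{Stability in Theorem \ref{construction}}\label{stability}

We keep the notation of Section \ref{build}, and we restrict everything to a plane $\Pi$. Over $\Pi$, the construction gives a vector bundle whenever the $Y_j$ are disjoint finite sets and $L$ contains no coordinate vector. These data vary in an irreducible family. Stability is an open condition, and a bundle that is stable on a plane is stable. So it suffices to exhibit one stable example over $\Pi$.

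\underline{The example}. Let $D=\C^{m+N}/L$, and let $b_j\in D$ be the image of the $j$-th coordinate vector. By choosing $L$, we can prescribe the $b_j$ to be any nonzero vectors that span $D$.

Choose $2m-1$ vectors in $D$, any $m$ of which form a basis. To each of them assign its own set of $n^2$ indices $j$ with $p_j\leq a/2$, and let $b_j$ be that vector for these indices.

For each of the $2m-1$ sets of indices, take its own affine grid of $n\rho\times n\rho$ points, where $\rho=\lceil a/2\rceil$. Cut the grid into $n^2$ blocks of size $\rho\times\rho$. The forms $f_j$ and $g_j$ have degree at least $\rho$, so we can take them to be products of vertical and of horizontal lines such that $Y_j$ contains the $j$-th block. Make all the remaining choices general, so that the $Y_j$ are reduced and disjoint. Since $n\rho>ma$, no nonzero form of degree at most $ma$ vanishes on an entire grid.

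\underline{The extension}. Away from the $Y_j$, the image of $\oplus\sigma_j$ is a Lagrangian subbundle of $B$ containing $A$. It gives an exact sequence
$$0\longrightarrow D\otimes\cO(\eps/2-a)\longrightarrow E\longrightarrow D^*\otimes\cO(\eps/2+a)\longrightarrow0.$$
The class of this extension is $\sum_j\xi_j\,b_j\otimes b_j$, where $\xi_j$ is the class of the Koszul sequence of $(f_j,g_j)$. On a small punctured ball around a point of $Y_j$, the class $\xi_j$ is nonzero and the others vanish.

\underline{Subsheaves}. Suppose that $F\subset E$ is a saturated subsheaf with $0<\operatorname{rank}F<2m$ and slope at least $\eps/2$. Let $F_1$ be its intersection with $D\otimes\cO(\eps/2-a)$, of rank $i$. Let $F_2$ be its image in $D^*\otimes\cO(\eps/2+a)$, of rank $l$.

The determinants of these two inclusions extend over $\Pi$. They are given by a nonzero form $\omega_1$ with values in $\Lambda^iD$ and a nonzero form $\omega_2$ with values in $\Lambda^lD^*$, of degrees $d_1$ and $d_2$. We have
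$$0\leq\deg F-(i+l)\eps/2=(l-i)a-d_1-d_2.$$
Hence $l\geq i$ and $d_1+d_2\leq ma$.

We claim that the form $(\omega_1\wedge b_j)\otimes\iota_{b_j}\omega_2$ vanishes at every $y\in Y_j$. Suppose not, and trivialize the twists near $y$. On a punctured ball around $y$, the sheaves $F_1$ and $F_2$ are then subbundles of $D$ and $D^*$ that extend across $y$. Moreover $b_j\otimes b_j$ induces a map $F_2\to D/F_1$ which is nonzero at $y$. So the extension class has nonzero image in $H^1$ of $\mathcal Hom(F_2,D/F_1)$ on the punctured ball. But the existence of $F$ forces this image to vanish. This proves the claim.

For each of our $2m-1$ vectors $b$, the form $(\omega_1\wedge b)\otimes\iota_b\omega_2$ thus vanishes on a grid. It has degree at most $ma$, so it is zero. Therefore $\omega_1\wedge b=0$ or $\iota_b\omega_2=0$.

One of these two alternatives holds for $m$ of the vectors, and those vectors span $D$. In the first case $i=m$, so $l=m$ and $F$ has rank $2m$. In the second case $l=0$, so $i=0$ and $F$ has rank zero. Both contradict the choice of $F$, so $E$ is stable. \qed

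\begin{thebibliography}{99}

\bibitem{ABH} A. Asok, T. Bachmann and M. J. Hopkins, \emph{Algebraic vs. analytic: a survey}, arXiv:2607.26190.

\bibitem{Atiyah} M. F. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 47--62.

\bibitem{ABS} M. F. Atiyah, R. Bott and A. Shapiro, \emph{Clifford modules}, Topology 3, Suppl. 1 (1964), 3--38.

\bibitem{AR} M. F. Atiyah and E. Rees, \emph{Vector bundles on projective 3-space}, Invent. Math. 35 (1976), 131--153.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators V}, Ann. of Math. 93 (1971), 139--149.

\bibitem{BH} W. Barth and K. Hulek, \emph{Monads and moduli of vector bundles}, Manuscripta Math. 25 (1978), 323--347.

\bibitem{CHO} H. Chatham, Y. Hu and M. Opie, \emph{Enumerating stably trivial vector bundles with higher real $K$-theory}, arXiv:2403.04733.

\bibitem{CHMS} L. Costa, N. Hoffmann, R. M. Mir\'o-Roig and A. Schmitt, \emph{Rational families of instanton bundles on $\mathbb P^{2n+1}$}, arXiv:1204.5077.

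\bibitem{Ein} L. Ein, \emph{Generalized null correlation bundles}, Nagoya Math. J. 111 (1988), 13--24.

\bibitem{Horrocks64} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.

\bibitem{Horrocks68} G. Horrocks, \emph{A construction for locally free sheaves}, Topology 7 (1968), 117--120.

\bibitem{Horrocks78} G. Horrocks, \emph{Examples of rank three vector bundles on five-dimensional projective space}, J. London Math. Soc. (2) 18 (1978), 15--27.

\bibitem{Hu} Y. Hu, \emph{Metastable complex vector bundles over complex projective spaces}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{HuOpie} Y. Hu and M. Opie, \emph{Enumerating corank 2 complex vector bundles on odd complex projective spaces}, arXiv:2608.23488.

\bibitem{MNP} J. Migliore, U. Nagel and C. Peterson, \emph{Buchsbaum--Rim sheaves and their multiple sections}, J. Algebra 219 (1999), 378--420.

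\bibitem{KPR} N. Mohan Kumar, C. Peterson and A. P. Rao, \emph{Monads on projective spaces}, Manuscripta Math. 112 (2003), 183--189.

\bibitem{Opie} M. Opie, \emph{Enumerating complex rank $n$ vector bundles on $\CP^{n+1}$}, arXiv:2410.23520.

\bibitem{Ottaviani} G. Ottaviani, \emph{Real and complex 't Hooft instanton bundles over $\mathbb P^{2n+1}(\C)$}, Rend. Sem. Mat. Fis. Milano 66 (1996).

\bibitem{Wright} E. M. Wright, \emph{An easier Waring's problem}, J. London Math. Soc. 9 (1934), 267--272.

\end{thebibliography}

\end{document}
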